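\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\textbf{Onset of bioconvection in the free boundary value problem of a chemotaxis-Navier-Stokes system}}
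\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\sc Abstract} We study the three-dimensional chemotaxis-Navier-Stokes system in a horizontally periodic layer with a rigid bottom and a free upper surface, under boundary conditions that conserve the cell mass. For every mass there is one stratified rest state. We prove that it is nonlinearly stable when the buoyancy coefficient $\la$ is small. Above an explicit value of $\la$ it is nonlinearly unstable in wide chambers, and steady convection rolls, squares and hexagons exist. For logarithmic sensitivity and large mass $M$, a single threshold $\la_c$ separates the two regimes, and we compute the limit of $M\la_c$. Under a flat lid the threshold stays bounded away from zero, so this instability is caused by the free surface. Finally, in a range of parameters, all small symmetric perturbations of the rest state outside a hypersurface generate global solutions that converge to steady rolls.
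\end{quote}

\section{Introduction}
\textbf{Background and literature review.}
Oxytactic bacteria in an open chamber gather beneath the air-water interface. They are heavier than water, and in experiments the layer they form breaks up into a regular array of convection cells. The standard model of this phenomenon \cite{HP,Tuval} is
\begin{equation}\label{cns}
\left\{\begin{array}{l}
m_t+\vec u\cdot\na m+\na\cdot(m\chi(c)\na c)=\Delta m,\\
c_t+\vec u\cdot\na c+mc=\Delta c,\\
\vec u_t+\vec u\cdot\na\vec u+\na p+\la m\vec e_3=\Delta\vec u,\qquad \na\cdot\vec u=0.
\end{array}\right.
\end{equation}
Here $m$ is the cell density, $c$ the oxygen concentration, $\vec u$ the velocity, and $p$ the pressure minus that of pure water at rest. The constant $\la\ge0$ measures the excess weight of a cell.

Most of the analytical theory concerns fixed domains without oxygen supply. In bounded domains, solutions then become homogeneous in the long run \cite{W14,W17}. Global regularity for large data has recently been obtained for the Stokes variant in $\R^3$ and for the fluid-free system in every dimension \cite{SWY1,SWY2}. When oxygen enters through the boundary, the fluid-free system has nonconstant equilibria \cite{BL}, whose stability is studied in \cite{CLW,HW,CLS}. None of these works produces convection.

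Our understanding of the patterns comes from formal and numerical studies. Hillesdon and Pedley \cite{HP} computed the linear instability under a flat surface, and Metcalfe and Pedley \cite{MP} carried out a weakly nonlinear analysis. A deformable surface was included in \cite{CISS,ISS}. The rigorous study of the free boundary problem was begun by Hou \cite{Hou}, who took $\chi(c)=1/c$ and constructed global solutions near the cell-free state. In \cite{Hou} the bottom absorbs the cells, so the population leaks away and no cell layer persists.

\medskip\noindent
\textbf{Goals and motivations.}
We aim to prove that the free boundary problem produces bioconvection, to find where it starts, and to decide whether the motion of the surface matters. The fluid occupies
\[
\Om_t=\{(x,y):\ x\in\R^2/\Lambda,\ -b<y<\eta(x,t)\},
\]
where $\Lambda$ is a lattice. On the free surface, with outward unit normal $\vec n$, we impose
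\begin{equation}\label{top}
\left\{\begin{array}{l}
(\na m-m\chi(c)\na c)\cdot\vec n=0,\qquad c=\hat c,\qquad
\eta_t=u_3-u_1\partial_1\eta-u_2\partial_2\eta,\\[1mm]
p\vec n-(\na\vec u+\na\vec u^{\,T})\vec n=
\Big\{\gamma\eta-\sigma\na_0\cdot\dfrac{\na_0\eta}{\sqrt{1+|\na_0\eta|^2}}\Big\}\vec n,
\end{array}\right.
\end{equation}
with positive constants $\hat c,\gamma,\sigma$. The bottom is impermeable, as in the experiments:
\begin{equation}\label{bot}
\partial_3m=\partial_3c=0,\qquad \vec u=\mathbf 0\qquad\text{on } y=-b.
\end{equation}
We take
\[
\chi(c)=\chi_0c^{-\alpha},\qquad \chi_0>0,\quad 0\le\alpha\le1.
\]
This includes the constant sensitivity ($\alpha=0$) and the logarithmic sensitivity of \cite{Hou} ($\alpha=\chi_0=1$). Volume and cell mass are conserved. We normalize $\int\eta\,dx=0$ and write $M$ for the cell mass per unit horizontal area.

For every $M>0$ there is a unique \emph{rest state}, with $\vec u=\mathbf0$, $\eta=0$ and
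\begin{equation}\label{rest}
m_*'=m_*\chi(c_*)c_*',\quad c_*''=m_*c_*,\quad c_*'(-b)=0,\quad c_*(0)=\hat c,\quad \int_{-b}^0m_*\,dy=M
\end{equation}
(Lemma \ref{lrest}). Its pressure is $p_*(y)=\la\int_y^0m_*$. It describes the cell layer before convection sets in.

\section{Notation and main results}
\textbf{Notation.}
\begin{itemize}
\item $\Om=(\R^2/\Lambda)\times(-b,0)$, $\Gamma=\{y=0\}$ and $S_B=\{y=-b\}$. The horizontal gradient and Laplacian are $\na_0$ and $\Delta_0$.
\item For functions of $y$, integrals are over $(-b,0)$, $\|\cdot\|$ is the $L^2$ norm, and $\|f\|_*^2=\int m_*|f|^2$. A bar denotes complex conjugation.
\item $a=c_*'/c_*$, $\omega=c_*\chi(c_*)$, and $\Psi$ is a primitive of $\chi$.
\item $\kk=(1+k^2)^{1/2}$ and $\gamma_k=\gamma+\sigma k^2$.
\item The distance of a state from the rest state is $\|U\|_{\mathbf X}$, where $U$ is the flattened perturbation defined in Section 3. The norm is that of $W^{5/3}_6$ for the bulk unknowns and of $W^{8/3}_6$ for $\eta$.
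\end{itemize}

\noindent\textbf{Compatibility conditions.}
Initial data are \emph{admissible} if they have the volume and mass of the rest state and satisfy $\na\cdot\vec u_0=0$, \eqref{bot}, the first two conditions in \eqref{top}, and the tangential part of the last one.

The rest state is \emph{stable} if all small admissible data generate unique global solutions with $\|U(t)\|_{\mathbf X}\le Ce^{-\kappa t}\|U(0)\|_{\mathbf X}$ for some $\kappa>0$. It is \emph{unstable} if there is $\va_0>0$ such that some arbitrarily small admissible data generate solutions that reach $\|U(t)\|_{\mathbf X}\ge\va_0$. We say that \emph{convection occurs} if both of the following hold.
\begin{itemize}
\item[(C1)] The rest state is unstable for $\Lambda=L_1\Z\times L_2\Z$ whenever $L_1$ is large enough.
\item[(C2)] There are steady solutions with $\vec u\not\equiv\mathbf0$, mean depth $b$ and mass $M$ of each of three types: rolls (independent of $x_2$), squares and hexagons (invariant under the full symmetry group of a square or hexagonal lattice). They exist with arbitrarily small amplitude. Their period is not prescribed.
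\end{itemize}

Our first result holds for all values of the parameters.

\begin{theorem}\label{t1}
Let $0\le\alpha\le1$ and $M>0$.
\begin{itemize}
\item[(i)] For each $\Lambda$, the rest state is stable if $\la$ is small enough.
\item[(ii)] Convection occurs for every $\la>\la_0$, where $\la_0$ is the unique positive root of the quadratic polynomial \eqref{Q}.
\end{itemize}
\end{theorem}

For dense suspensions with logarithmic sensitivity we close the gap between (i) and (ii). Put
\begin{equation}\label{AB}
A(k)=\frac{2b^2k^4}{\sinh^2bk-b^2k^2},\qquad
B(k)=\frac{k(\sinh2bk-2bk)}{\sinh^2bk-b^2k^2},
\end{equation}
with $A(0)=6/b^2$ and $B(0)=4/b$, and define
\[
G_*(k)=A(k)+\sqrt{A(k)^2+2\gamma_kB(k)},\qquad G_c=\min_{k\ge0}G_*(k).
\]
For comparison we consider the \emph{flat lid problem}, in which $\eta\equiv0$ is imposed and the normal part of the stress condition is dropped.

\begin{theorem}\label{t2}
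Let $\alpha=1$.
\begin{itemize}
\item[(i)] For every sufficiently large $M$ there is $\la_c(M)>0$ such that the rest state is stable for every $\Lambda$ if $\la<\la_c(M)$, and convection occurs if $\la>\la_c(M)$. Moreover,
\[
\lim_{M\to\infty}M\la_c(M)=G_c.
\]
\item[(ii)] There is $\va_1>0$, independent of $M$ and $\Lambda$, such that the rest state is stable whenever $\la(M+\sqrt M)<\va_1$.
\item[(iii)] There is $\la_1=\la_1(b,\chi_0)>0$ such that, in the flat lid problem, the rest state is stable for all $\la<\la_1$, all $M>0$ and all $\Lambda$.
\end{itemize}
\end{theorem}

The last result follows the unstable solutions to their final state.

\begin{theorem}\label{t3}
Let $\alpha=1$. Fix $\Sigma$ sufficiently large, then $M$ sufficiently large, and then $k>0$ sufficiently small. Let $\sigma=\Sigma/k^2$ and $\Lambda=L_1\Z\times L_2\Z$, with $L_1=2\pi/k$ and $L_2\le L_1/2$. There are $\la_\sharp,\delta>0$ such that the rest state is stable for $\la<\la_\sharp$. For $\la_\sharp<\la<\la_\sharp+\delta$, the following holds among solutions symmetric under $x_1\mapsto-x_1$.
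\begin{itemize}
\item[(i)] There are two exponentially stable steady rolls with $\vec u\not\equiv\mathbf0$ and $\eta\not\equiv0$. Their distance from the rest state is of order $(\la-\la_\sharp)^{1/2}$.
\item[(ii)] All small admissible data generate global solutions. These converge exponentially to one of the two rolls, except for data on a Lipschitz hypersurface, which converge to the rest state.
\end{itemize}
\end{theorem}

\begin{rem}
Fix $0<\la<\la_1$. By Theorem \ref{t2}, every sufficiently dense suspension convects under a free surface, whereas its rest state is stable under a flat lid. The mechanism is that a local excess of cells depresses the surface, and the cell layer slides into the depression. Sliding along a prescribed meniscus was described in \cite{Tuval}; here the cells create the slope themselves.
\end{rem}

\begin{rem}
For moderate $M$ we do not exclude an earlier, possibly oscillatory, instability below $\la_0$. We also make no claim about the stability of the squares and hexagons, or about data far from the rest state.
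\end{rem}

We now describe the proof. Section 3 flattens the domain and reduces nonlinear stability to an eigenvalue problem. That problem is not self-adjoint, and its coefficients concentrate at the surface as $M\to\infty$. We treat it in Section 4 in three steps. First, measuring the density in a weighted $H^{-1}$ norm makes the chemotactic and consumption terms cancel. This is a multidimensional form of the antiderivative method of \cite{CLW,HW}. Second, we subtract two explicit modes generated by translation and scaling, which leaves a remainder bounded uniformly in $M$. Third, we show that the limiting dispersion relation has no nonzero imaginary root.

Section 5 constructs the patterns, Section 6 proves the theorems, and the Appendix treats a thin layer limit. The long-wave expansion is in the spirit of the formal analysis of gravitactic suspensions in \cite{CLSp}. The use of degree theory for convection goes back to \cite{Yud}. Bifurcation for thermal convection with a free surface is treated in \cite{NT}.

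\section{Transformation to an equilibrium domain}
We begin with the rest state. Let $\cP=-\partial_y^2-2a\partial_y+\omega m_*$, and define $g_1,g_2,n_1,n_2$ by
\begin{equation}\label{n12}
\begin{aligned}
&\cP g_1=-m_*,&&g_1(0)=0,&&g_1'(-b)=0,&&n_1=m_*(1+\omega g_1),\\
&\cP g_2=0,&&g_2(0)=a(0),&&g_2'(-b)=0,&&n_2=\omega m_*g_2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lrest}
Problem \eqref{rest} has exactly one positive solution, and it depends smoothly on $M$ and $b$. It satisfies
\begin{equation}\label{ric}
m_*'=\omega am_*,\qquad a'+a^2=m_*,\qquad a(-b)=0,\qquad a'>0.
\end{equation}
Moreover, $n_1>0$, $n_2>0$ and $\int n_2\le m_*(0)$.
\end{lemma}
\begin{proof}
The first equation says that $m_*=e^{\mu_*+\Psi(c_*)}$ with a constant $\mu_*$. The function $ce^{\Psi(c)}$ is increasing and $C^1$ on $[0,\hat c]$. Hence, for each $\mu_*$, comparison with $0$ and $\hat c$ gives a unique positive solution $c_*$. It is increasing and depends smoothly on $\mu_*$ and $b$. Since $(c_*')^2=\int_{-b}^ym_*(c_*^2)'<m_*c_*^2$, we obtain \eqref{ric}.

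Differentiation in $\mu_*$ gives $\partial m_*/\partial\mu_*=n_1$. Because
\[
(c_*^2(1/\omega)')'=\chi_0^{-1}(\alpha-1)(c_*^\alpha c_*')'\le0,
\]
we have $\cP(1/\omega+g_1)\ge0$, and the maximum principle yields $n_1>0$. Thus $M$ is strictly increasing in $\mu_*$. It tends to $0$ as $\mu_*\to-\infty$. It is unbounded as $\mu_*\to\infty$, since $a\le M$ implies $c_*\ge\hat ce^{-bM}$.

The maximum principle also gives $n_2>0$. By \eqref{ric}, $\cP a=0$. So $e=g_2-a$ satisfies $\cP e=0$, $e(0)=0$ and $e'(-b)=-m_*(-b)$. It follows that $e\ge0$ and $(c_*^2e')'\ge0$, and therefore $e'\le0$. Hence
\[
\int n_2=\int m_*'+\int(e''+2ae')=m_*(0)+e'(0)+2\int ae'\le m_*(0).\qedhere
\]
\end{proof}

Extend $m_*,c_*,p_*$ slightly above $y=0$ by their differential equations. Following \cite{B84,Hou}, let $\tilde\eta$ be $(1+y/b)$ times the bounded harmonic extension of $\eta$ to $y<0$. Put $\theta(x,y)=(x,y+\tilde\eta)$, $J=\det d\theta$, and
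\[
\rho=\log(m/m_*)\circ\theta,\quad g=\log(c/c_*)\circ\theta,\quad
q=(p-p_*)\circ\theta,\quad \vec u\circ\theta=J^{-1}d\theta\,\vec v .
\]
Write $U=(\rho,g,\vec v,\eta)$ and $\mu=\rho-\omega g$. The cell flux relative to the fluid is $-m\na(\log m-\Psi(c))$, and $\mu$ is the linear part of $\log m-\Psi(c)$. Thus \eqref{cns} becomes
\begin{equation}\label{flat}
\left\{\begin{array}{l}
\rho_t-\Delta\mu-\omega a\partial_3\mu+\omega av_3=N_1,\\
g_t-\Delta g-2a\partial_3g+m_*\rho+av_3=N_2,\\
\vec v_t-\Delta\vec v+\na q+\la m_*\rho\vec e_3=\vec N_3,\qquad\na\cdot\vec v=0
\end{array}\right.
\end{equation}
in $\Om$. On $S_B$ we have $\partial_3\rho=\partial_3g=0$ and $\vec v=\mathbf0$. On $\Gamma$,
\begin{equation}\label{flatb}
\left\{\begin{array}{l}
\partial_3\mu=N_4,\qquad g+a(0)\eta=N_5,\qquad
\partial_3v_i+\partial_iv_3=N_{5+i}\quad(i=1,2),\\
\eta_t=v_3,\qquad q-2\partial_3v_3-(\gamma+\la m_*(0)-\sigma\Delta_0)\eta=N_8 .
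\end{array}\right.
\end{equation}
All the $N_j$ vanish to second order at the rest state. By the chain rule, $N_4,\dots,N_8$ are analytic functions of
\begin{equation}\label{low}
\rho,\ g,\ \vec v,\ \na\rho,\ \na g,\ \na\vec v,\ \tilde\eta,\ \na\tilde\eta,\ \na^2\tilde\eta,
\end{equation}
and $N_5$ depends only on $\eta$. The interior terms are affine in $\na^2(\rho,g,\vec v)$, $\na q$, $\na^3\tilde\eta$, $\tilde\eta_t$ and $\na\tilde\eta_t$, with coefficients analytic in $y$ and \eqref{low}.

Let $\mathbf X$ consist of all $U\in W_6^{5/3}(\Om)^5\times W_6^{8/3}(\Gamma)$ that satisfy the bottom conditions, $\na\cdot\vec v=0$ and $\int\eta\,dx=0$. We call $s$ an \emph{eigenvalue} if the system with all $N_j=0$ has a nonzero solution $e^{st}U$ with $U\in\mathbf X$ and $\int_\Om m_*\rho=0$.

\begin{prop}\label{pnon}
Near $0$, the admissible data form a smooth submanifold of $\mathbf X$. The time-one map $S$ is defined on it and is smooth in the data and in $\la$. The operator $DS(0)$ is compact, and its nonzero spectrum consists of the numbers $e^s$ with $s$ an eigenvalue. The rest state is stable if all eigenvalues have negative real part, and unstable if one has positive real part. The same holds for the flat lid problem.
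\end{prop}
\begin{proof}
On $0<t<1$ we use the space $\mathbb E$ defined by
\[
\rho,g,\vec v\in W_6^{2,1},\quad q\in L^6_tW^1_6,\quad q|_\Gamma\in W_6^{5/6,5/12},\quad
\eta\in L^6_tW_6^{17/6}\cap W^1_{6,t}W_6^{11/6}.
\]
The space $\mathbb F$ of right-hand sides is $L^6$ in the interior, $W_6^{5/6,5/12}$ for the flux and stress conditions, $W_6^{11/6,11/12}$ for the Dirichlet condition, and $L^6_tW_6^{11/6}$ with zero mean for the kinematic condition.

We use the following maximal regularity result. The Stokes system with surface tension and a no-slip bottom has, for right-hand sides and compatible initial data in these spaces, a unique solution in the above class, bounded by the data \cite{SS,Sh}. Its proof is by localization and applies to the periodic cell. The same result holds for the Stokes system with slip condition \cite[Chapter 7]{PS} and for scalar parabolic equations \cite[Chapter 6]{PS}. Omitting the terms $m_*\rho$, we can therefore solve successively for $(\vec v,q,\eta)$, $g$ and $\mu$. The omitted terms have order zero and are restored by a Neumann series on short time intervals.

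Let $\mathbf B$ be the operator on $\mathbf X$ given by the left-hand sides of the first line of \eqref{flatb}. By the trace theorem it has a bounded right inverse $\mathbf R$. For the velocity one takes $(\partial_3\psi_1,\partial_3\psi_2,-\partial_1\psi_1-\partial_2\psi_2)$, where $\psi_i=\partial_3\psi_i=0$ on $\Gamma$ and $\partial_3^2\psi_i$ is prescribed there. Put $\mathbf P=I-\mathbf{RB}$. The linear system, together with $U\mapsto\mathbf PU(0)$, is then an isomorphism from $\mathbb E$ onto $\mathbb F\times\ker\mathbf B$.

Since $6>5$, the quantities \eqref{low} are bounded in the supremum norm, and the boundary spaces are algebras. Hence $(N_j)$ is a smooth map from a neighborhood of $0$ in $\mathbb E$ to $\mathbb F$. By the inverse function theorem, $\mathbf P$ is a chart for the compatible data, and the solution depends smoothly on $\mathbf PU(0)$. Fixing the mass selects an invariant hypersurface with tangent space $\int_\Om m_*\rho=0$.

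The linear solutions form a strongly continuous semigroup. If $U$ is one of them, then $tU$ solves the linear system with zero initial value and with right-hand side $U$ in the four evolution equations. This right-hand side depends compactly on $U\in\mathbb E$. So the semigroup is compact, and the spectral mapping theorem applies.

If the spectral radius of $DS(0)$ is less than $1$, then $S$ is a local contraction in an equivalent norm. If it exceeds $1$, the fixed point is unstable by \cite[Theorem 5.1.5]{Henry}, which requires only $S(U)=DS(0)U+O(\|U\|^2)$.
\end{proof}

\section{Spectrum of the linear system}
Consider a mode $e^{st+i\xi\cdot x}$ with $k=|\xi|>0$. The horizontal velocity perpendicular to $\xi$ solves a heat equation with a Dirichlet condition on $S_B$, and decays. For the other unknowns write
\[
s=k^2z,\qquad v_3=-k^2V(y),\qquad\eta=-\zeta .
\]
Let $\cH=\{V\in H^2(-b,0):V(-b)=V'(-b)=0\}$ and $\cH_0=\{V\in\cH:V(0)=0\}$. Put
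\begin{gather*}
\cD(V,\var)=\int(V''+k^2V)(\bar\var''+k^2\bar\var)+4k^2V'\bar\var',\\
\cK(V,\var)=\int V'\bar\var'+k^2V\bar\var,\qquad\cA=\cD+s\cK .
\end{gather*}
Testing the momentum equation with divergence-free fields, we obtain the two coupled systems
\begin{equation}\label{chem}
\left\{\begin{array}{ll}
sm_*\rho-(m_*\mu')'+k^2m_*\mu=k^2m_*'V,&\mu'(0)=\mu'(-b)=0,\\
sg-g''-2ag'+k^2g+m_*\rho=k^2aV,&g(0)=a(0)\zeta,\quad g'(-b)=0
\end{array}\right.
\end{equation}
and, with $n=m_*\rho$,
\begin{equation}\label{fluid}
\cA(V,\var)+(\gamma_k+\la m_*(0))\zeta\bar\var(0)=\la\int n\bar\var\quad(\var\in\cH),\qquad V(0)=z\zeta .
\end{equation}

\subsection{Preliminaries}
Write $\|V\|_k^2=\cD(V,V)$. Korn's inequality in a layer \cite[Lemma 2.7]{B81}, the Poincar\'e inequality and interpolation give, for $V\in\cH$ and $k\ge0$,
\begin{equation}\label{korn}
\|V''\|+\kk\|V'\|+\kk^2\|V\|+\kk^{1/2}\|V'\|_\infty+\kk^{3/2}\|V\|_\infty\le C(b)\|V\|_k .
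\end{equation}
On $\cH_0$ we have $\|V\|_k^2=\|V''\|^2+2k^2\|V'\|^2+k^4\|V\|^2$. Hence
\begin{equation}\label{coer}
\re\cA(V,V)\ge\tfrac12\|V\|_k^2\qquad(V\in\cH_0,\ \re z\ge-\tfrac12).
\end{equation}

\begin{lemma}\label{lfluid}
Let $\re z\ge0$ and $\beta\ge\gamma_0\kk^2$ with $\gamma_0>0$. Let $\ell$ be antilinear with $|\ell(\var)|\le\|\var\|_k$. Then the problem
\[
\cA(V,\var)+\beta\zeta\bar\var(0)=\ell(\var)\quad(\var\in\cH),\qquad V(0)=z\zeta
\]
has a unique solution, and $\|V\|_k+\kk^{1/2}|\zeta|\le C(b,\gamma_0)$.
\end{lemma}
\begin{proof}
Taking $\var=V$ and real parts gives $\|V\|_k\le1$. If $|z|\ge1$, use $|\zeta|\le|V(0)|$ and \eqref{korn}. If $|z|\le1$, take $\var$ with $\var(0)=1$ and $\|\var\|_k\le C\kk^{3/2}$. This gives $\beta|\zeta|\le C\kk^{3/2}$. Existence follows from the Fredholm alternative.
\end{proof}

\begin{lemma}\label{lchem}
Let $k>0$ and $\re z\ge-\frac12$. Consider \eqref{chem} with right-hand sides $f_1,f_2$ and with $g(0)=0$, $g'(-b)=f_3$. It has a unique solution, and
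\begin{equation}\label{energy}
\|\rho\|_*^2+\int\omega\big(|g'|^2+(k^2+a')|g|^2\big)
\le2\Big|\int f_1\bar\phi\Big|+2\Big|\int\omega f_2\bar g\Big|+2|\omega(-b)f_3g(-b)|,
\end{equation}
where $-(m_*\phi')'+k^2m_*\phi=m_*\rho$ and $\phi'(0)=\phi'(-b)=0$. Moreover,
\begin{equation}\label{phi}
k^2\|\phi\|_*+\kk\|\phi'\|_*\le C(b)\|\rho\|_*.
\end{equation}
\end{lemma}
\begin{proof}
Put $E=\|\phi'\|_*^2+k^2\|\phi\|_*^2=\int m_*\rho\bar\phi$. Then $k^2E\le\|\rho\|_*^2$. Since $m_*$ increases, $\|\phi-\phi(0)\|_*\le b\|\phi'\|_*$. Testing the equation for $\phi$ with $\phi$ minus its weighted mean therefore gives $\|\phi'\|_*\le b\|\rho\|_*$. This proves \eqref{phi}.

Multiply the first equation by $\bar\phi$ and the second by $\omega\bar g$, and integrate. The coupling terms are $-\int\omega m_*g\bar\rho$ and $\int\omega m_*\rho\bar g$, and their real parts cancel. Since $\omega'=(1-\alpha)a\omega$ and $a(-b)=0$, the real part of the sum of the left-hand sides is
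\[
\re s\Big(E+\int\omega|g|^2\Big)+\|\rho\|_*^2+\int\omega(|g'|^2+k^2|g|^2)+\frac{1+\alpha}2\int(a\omega)'|g|^2,
\]
apart from the boundary term containing $f_3$. Now $\re s\ge-k^2/2$ and $(a\omega)'\ge a'\omega$ give \eqref{energy}. Existence follows from the Fredholm alternative for $(\mu,g)$.
\end{proof}

For $\xi=0$ we have $\eta=v_3=0$ and $\int m_*\rho=0$. So $\phi$ still exists, and the same identity excludes eigenvalues with $\re s\ge0$. From now on we consider only $k>0$.

\subsection{The index of the rest state}
For $s\ge0$, define $T(s,k)$ on the real space $L^2(-b,0)$ as follows. Given $n$, solve \eqref{fluid}, then solve \eqref{chem}, and put $T(s,k)n=m_*\rho$. This operator is compact, and $s$ is an eigenvalue of \eqref{chem}--\eqref{fluid} exactly when $I-T(s,k)$ is not invertible. When $I-T(0,k)$ is invertible, let $\iota(k)\in\{\pm1\}$ be its Leray-Schauder index.

Let $V_j$ solve $V_j''''=n_j$ with $V_j(-b)=V_j'(-b)=V_j(0)=V_j''(0)=0$. Put $\var_0=\frac32(1+y/b)^2-\frac12(1+y/b)^3$ and
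\[
\mathsf a_j=\frac1M\int m_*'V_j,\qquad \mathsf b_j=\int\var_0n_j\qquad(j=1,2).
\]
The function $V_j''$ is strictly convex and vanishes at $0$. The boundary conditions then force $V_j$ to be first convex and then concave, so $V_j>0$ in $(-b,0)$. Thus $\mathsf a_j,\mathsf b_j>0$, and $\mathsf b_2\le m_*(0)$ by Lemma \ref{lrest}. The polynomial
\begin{equation}\label{Q}
Q(\la)=(1-\la\mathsf a_1)\big(\gamma+\la(m_*(0)-\mathsf b_2)\big)-\la^2\mathsf a_2\mathsf b_1
\end{equation}
therefore has exactly one positive root $\la_0$, and $Q<0$ beyond it.

\begin{prop}\label{pindex}
Fix $\la>0$.
\begin{itemize}
\item[(i)] The index $\iota$ is defined and locally constant outside a discrete subset of $(0,\infty)$, and equals $1$ for large $k$.
\item[(ii)] If $\iota(k)=-1$, there is an eigenvalue $s>0$ at wave number $k$.
\item[(iii)] If $\la\ne\la_0$, then $\iota(k)=\operatorname{sign}Q(\la)$ for small $k$.
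\end{itemize}
\end{prop}
\begin{proof}
Subtract $a(0)\zeta$ from $g$ and $\omega a(0)\zeta$ from $\rho$. For $k$ bounded away from zero, Lemma \ref{lchem} gives
\[
\|\rho\|\le C\big(k^2\|V\|+(1+s+k^2)|\zeta|\big).
\]
By \eqref{korn} and Lemma \ref{lfluid}, $k^2\|V\|+k^{1/2}|\zeta|\le Ck^{-2}\|n\|$. Hence $\|T(0,k)\|=O(k^{-1/2})$ as $k\to\infty$. Since $T(0,k)$ is analytic in $k>0$, (i) follows from the analytic Fredholm theorem.

For fixed $k$, taking $\var=V$ in \eqref{fluid} gives $\|V\|_{H^1}\le C\|n\|/s$. Also $s\zeta=k^2V(0)$. So $\|T(s,k)\|\to0$ as $s\to\infty$, and homotopy invariance of the index gives (ii).

Now let $s=0$ and $k\to0$. Then $V$ converges to the solution of $V''''=\la n$ with the boundary conditions of $V_j$. Testing with $\var_0$ gives $\zeta\to\la\beta^{-1}\int n\var_0$, where $\beta=\gamma+\la m_*(0)$. The first equation of \eqref{chem} gives $\int m_*\mu=\int m_*'V$ and $\mu'=O(k^2)$. In the limit, $\mu$ is therefore constant and $m_*\rho=\mu n_1+\zeta n_2$. All these limits are uniform for $\|n\|\le1$. Thus $T(0,k)$ converges in norm to an operator with the same nonzero eigenvalues as
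\[
T_0=\la\begin{pmatrix}\mathsf a_1&\mathsf a_2\\ \mathsf b_1/\beta&\mathsf b_2/\beta\end{pmatrix}.
\]
Since $\det(I-T_0)=Q(\la)/\beta$, we obtain (iii).
\end{proof}

\subsection{Estimates uniform in the mass}
In the rest of this section $\alpha=1$, so $\omega=\chi_0$. We write $G=\la M$ and assume $\gamma,\sigma\ge\gamma_0>0$. Unless stated otherwise, constants depend only on $b$, $\chi_0$ and $\gamma_0$.

\begin{prop}\label{pdense}
Given $G_1>0$ and any sufficiently large $k_1$, the following holds for large $M$ and $0\le G\le G_1$. For $k>k_1$, all eigenvalues have negative real part. For $0<k\le k_1$ there is a function $f_M(k,G)$, independent of $\gamma,\sigma$ and strictly concave in $G$, with $f_M(k,0)=0$ and
\begin{equation}\label{flim}
f_M(k,G)\to f(k,G):=\frac{2A(k)G-G^2}{2B(k)}\qquad\text{uniformly as }M\to\infty.
\end{equation}
It has the following properties.
\begin{itemize}
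\item[(i)] If $\gamma_k+f_M>0$, all eigenvalues at wave number $k$ have negative real part.
\item[(ii)] If $\gamma_k+f_M=0$, the only eigenvalue with $\re s\ge0$ is $s=0$. It is algebraically simple, it crosses zero with positive speed as $G$ increases, and its eigenfunction has $\zeta\ne0$.
\item[(iii)] If $\gamma_k+f_M<0$, then $\iota(k)=-1$.
\end{itemize}
\end{prop}

The proof rests on two lemmas. Since $m_*$ is a multiple of $c_*^{\chi_0}$, integration of $c_*''=m_*c_*$ gives
\begin{equation}\label{first}
a^2=\frac2{2+\chi_0}\Big(m_*-\frac{m_*(-b)c_*(-b)^2}{c_*^2}\Big).
\end{equation}
Hence $a'\ge\frac{\chi_0}{2+\chi_0}m_*\ge\frac{\chi_0}2a^2$. It follows that
\begin{equation}\label{prof}
\chi_0|y|a\le2,\qquad\int_{-b}^ym_*\le Ca\le C\sqrt{m_*},\qquad m_*\le Cy^{-2}.
\end{equation}
The first bound comes from integrating $(1/a)'\le-\chi_0/2$. The last uses $\frac12|y|m_*(y)\le\int_y^{y/2}m_*$.

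For a pair $(V,\zeta)$ with $V(0)=z\zeta$, solve \eqref{chem} and put
\[
\cB(V,\zeta;\var)=\int m_*\rho\bar\var-m_*(0)\zeta\bar\var(0).
\]
The eigenvalue problem becomes
\begin{equation}\label{red}
\cA(V,\var)+\gamma_k\zeta\bar\var(0)=\la\cB(V,\zeta;\var)\qquad(\var\in\cH).
\end{equation}

\begin{lemma}\label{lB}
Let $M>0$, $\re z\ge-\frac12$, $V(0)=z\zeta$, and $\mathcal N=\|V\|_k+\kk^{1/2}|\zeta|$. With $C=C(b,\chi_0)$,
\begin{align}
|\cB(V,\zeta;\var)|&\le C\Big(\frac M{\kk(1+|z|)}+\sqrt M\Big)\mathcal N\|\var\|_k,\label{B1}\\
|\cB(V,0;\var)|&\le C\|V\|_k\|\var\|_k\qquad(V,\var\in\cH_0).\label{B2}
\end{align}
For $k\le k_1$ and $M\ge1$,
\begin{equation}\label{B3}
\Big|\frac{\cB(V,\zeta;\var)}M+\frac{V'(0)\bar\var(0)}{z+2}+\zeta\bar\var'(0)\Big|\le C(k_1)M^{-1/4}\mathcal N\|\var\|_k .
\end{equation}
\end{lemma}
\begin{proof}
Put $\rho_1=1+\chi_0ya/2$. By \eqref{prof}, $0\le\rho_1\le1$. By \eqref{ric}, both pairs
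\[
(\rho,g)=(\chi_0a,\,a)\qquad\text{and}\qquad(\rho,g)=(\rho_1,\,ya/2)
\]
solve $g''+2ag'=m_*\rho$. They have $\mu=0$ and $\mu=1$, and they arise from translating and rescaling the rest state. Since $m_*\rho_1=m_*+ym_*'/2$,
\begin{equation}\label{mom}
M_1:=\int m_*\rho_1=\frac{M+bm_*(-b)}2\in\Big[\frac M2,M\Big],\qquad
\int|y|m_*\rho_1=\frac{b^2m_*(-b)}2\le C.
\end{equation}
Let $\tilde V=V-V(0)$, and decompose
\[
\rho=\chi_0\zeta a+\vartheta\rho_1+\rho^\circ,\qquad g=\zeta a+\vartheta ya/2+g^\circ,\qquad
\vartheta=\frac{\int m_*'\tilde V}{M+zM_1}.
\]
Since $|m_*'\tilde V|\le2m_*\|V'\|_\infty$, we have
\begin{equation}\label{th}
(1+|z|)|\vartheta|\le C\|V'\|_\infty.
\end{equation}
The remainder $(\rho^\circ,g^\circ)$ solves the problem of Lemma \ref{lchem} with
\begin{gather*}
f_1=k^2\big[m_*'\tilde V-\vartheta m_*(1+z\rho_1)\big],\qquad
f_2=k^2\big[a\tilde V-\vartheta(1+z)ya/2-a\zeta\big],\\
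f_3=(b\vartheta/2-\zeta)m_*(-b).
\end{gather*}
The choice of $\vartheta$ makes $\int f_1=0$. Also $|\int_{-b}^yf_1|\le Ck^2\sqrt{m_*}\,\|V'\|_\infty$ by \eqref{prof}. Integration by parts and \eqref{phi} give
\[
\Big|\int f_1\bar\phi\Big|\le C\kk\|V'\|_\infty\|\rho^\circ\|_*.
\]
Furthermore, $|f_2|\le Ck^2(\|V'\|_\infty+|\zeta|\sqrt{a'})$ and $|f_3|\le C(\|V'\|_\infty+|\zeta|)$. Thus \eqref{energy} yields
\begin{equation}\label{rem}
\|\rho^\circ\|_*\le C\big(\kk\|V'\|_\infty+\kk^2|\zeta|\big).
\end{equation}

One more integration by parts gives
\[
\cB(V,\zeta;\var)=\vartheta\int m_*\rho_1\bar\var-\zeta\int m_*\bar\var'+\int m_*\rho^\circ\bar\var .
\]
The three terms are bounded by $M|\vartheta|\|\var\|_\infty$, $M|\zeta|\|\var'\|_\infty$ and $\sqrt M\|\rho^\circ\|_*\|\var\|_\infty$. Since $(1+|z|)|\zeta|=|\zeta|+|V(0)|$, estimate \eqref{B1} follows from \eqref{korn}, \eqref{th} and \eqref{rem}.

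If $\var(0)=0$, the first term is at most $C|\vartheta|\|\var'\|_\infty$ by \eqref{mom}. In addition, $\|\var\|_*\le C\|\var'\|$ by \eqref{prof} and Hardy's inequality. This proves \eqref{B2}.

Finally, $\int m_*|y|^{1/2}\le M^{3/4}(\int m_*y^2)^{1/4}\le CM^{3/4}$. So, acting on $C^{1/2}$ functions, $m_*/M$ and $2m_*\rho_1/M$ differ from the Dirac mass at $0$ by $O(M^{-1/4})$. Since $\int m_*'\tilde V=m_*(-b)V(0)-\int m_*V'$, we get
\[
\vartheta=-\frac{2V'(0)}{z+2}+O(M^{-1/4}\mathcal N),
\]
and \eqref{B3} follows.
\end{proof}

Lemma \ref{lfluid} and \eqref{B1} show that every eigenvalue with $\re z\ge0$ satisfies
\begin{equation}\label{apri}
1\le C_1\la\Big(\frac M{\kk(1+|z|)}+\sqrt M\Big).
\end{equation}
By \eqref{coer} and \eqref{B2}, there is $\la_1=\la_1(b,\chi_0)>0$ such that
\begin{equation}\label{lid}
\cA-\la\cB(\cdot,0;\cdot)\ \text{ is coercive on }\cH_0\quad\text{for }|\la|<\la_1,\ \re z\ge-\tfrac12 .
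\end{equation}
Here $\la$ may be complex.

\subsection{The limiting dispersion relation}
For $w\in\mathbb C^2$, let $V\in\cH$ solve
\begin{equation}\label{os}
(\partial_y^2-k^2)(\partial_y^2-k^2-s)V=0,\qquad (V(0),-V'(0))=w .
\end{equation}
There is a complex symmetric matrix $Z=Z(s,k)$ such that
\[
\cA(V,\var)=(Zw)_1\bar\var(0)-(Zw)_2\bar\var'(0),\qquad (Zw)_2=-(V''+k^2V)(0).
\]
By \eqref{coer}, $Z_{22}\ne0$ for $\re z\ge-\frac12$. For $s=0$, the solutions are spanned by $\sinh Y-Y\cosh Y$ and $Y\sinh Y$, where $Y=k(y+b)$. Substitution gives
\[
Z_{12}(0,k)=A(k),\qquad Z_{22}(0,k)=B(k).
\]
Put $H=Z_{12}/Z_{22}$ and $D=Z_{11}-Z_{12}^2/Z_{22}$, and define
\begin{equation}\label{Finf}
F_\infty(z)=\gamma_k+zD+GH\Big(1+\frac z{z+2}\Big)-\frac{G^2}{(z+2)Z_{22}} .
\end{equation}

\begin{lemma}\label{lexch}
There is $\kappa_0=\kappa_0(b)>0$ such that $\im F_\infty(i\nu)\ge\kappa_0\nu$ for all $\nu,k,G\ge0$.
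\end{lemma}
\begin{proof}
By continuity we may assume $\nu,k>0$. Let $s=ik^2\nu$.

\emph{Step 1: $\re Z_{12}>0$ and $\im Z_{12}\ge0$.}
Let $P_\pm$ be the solutions of the equation in \eqref{os} that are even and odd about $y=-b/2$, with $P_\pm(0)=0$ and $P_\pm'(0)=1$. Then
\[
E_\pm(s):=P_\pm''(0)=\tfrac12\cA(P_\pm,P_\pm).
\]
The solution for $s=0$ minimizes $\cD$ among functions with the same boundary values and slopes. Hence $\re E_\pm(s)\ge E_\pm(0)$ and $\im E_\pm(s)\ge0$.

Let $e_\pm$ be the even and odd solutions of $e''=k^2e$ with $e_\pm(0)=1$. Their slopes $d_\pm=e_\pm'(0)$ are positive. The solution of \eqref{os} with $w=(1,0)$ is $\frac12\sum_\pm(e_\pm-d_\pm P_\pm)$. Therefore
\[
Z_{12}=\tfrac12(d_+E_++d_-E_-)-2k^2 .
\]
Since $Z_{12}(0,k)=A(k)>0$, the claim follows.

\emph{Step 2: $0\le\im Z_{22}\le\frac\nu4\re Z_{22}$.}
Let $P$ solve \eqref{os} with $w=(0,1)$, and let $P_0$ be the corresponding solution for $s=0$. Then $Z_{22}=\|P\|_k^2+s\cK(P,P)$ and $\|P\|_k\ge\|P_0\|_k$. Testing with $P-P_0$ gives
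\[
\|P-P_0\|_k^2+s\cK(P,P-P_0)=0.
\]
Hence $\re\cK(P,P-P_0)=0$, and so $\cK(P,P)\le\cK(P_0,P_0)$.

The quantity $2P_0'P_0'''-(P_0'')^2-2k^2(P_0')^2+k^4P_0^2$ is constant in $y$, and it is nonpositive at $y=-b$. Integrate it and use $P_0'(0)P_0''(0)=\|P_0\|_k^2$. The result is $4k^2\cK(P_0,P_0)\le\|P_0\|_k^2$, which proves the claim.

\emph{Step 3.} Steps 1 and 2 give $\re H>0$ and $\im H\ge-\frac\nu4\re H$. Let $\tau=i\nu/(2+i\nu)$. Then
\[
\re\tau=|\tau|^2,\qquad\im\tau=\frac{2\nu}{4+\nu^2},\qquad(1-|\tau|)^2\le\frac4{4+\nu^2}.
\]
Consequently,
\[
\im\big(H(1+\tau)\big)-2|\tau|\im H=(1-|\tau|)^2\im H+\im\tau\re H\ge0,
\]
and $\re(\tau/Z_{22})\ge|\tau|^2\re(1/Z_{22})$. It follows that
\begin{align*}
\nu\im F_\infty(i\nu)&=\nu^2\re D+\nu G\im\big(H(1+\tau)\big)+G^2\re(\tau/Z_{22})\\
&\ge\nu^2\re D+2\nu G|\tau|\im H+G^2|\tau|^2\re(1/Z_{22}).
\end{align*}
The last line equals $\re(\bar w\cdot Zw)$ for $w=(i\nu,\ G|\tau|/Z_{22}-i\nu H)$. This is $\|V\|_k^2$ for the corresponding solution of \eqref{os}. By \eqref{korn} it is at least $\kappa_0|V(0)|^2=\kappa_0\nu^2$.
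\end{proof}

\subsection{Proof of Proposition \ref{pdense}}
For large $M$, \eqref{apri} confines the eigenvalues with $\re z\ge0$ to the bounded set $\kk(1+|z|)\le2C_1G_1$. This settles the case $k>k_1$.

Let $|G|\le2G_1$ and $\re z\ge-\frac12$, and take $M>2G_1/\la_1$. By \eqref{lid}, there is a unique $V\in\cH$ with $V(0)=z$ that satisfies \eqref{red}, with $\zeta=1$, for all $\var\in\cH_0$. Define
\[
F_M(z)=\gamma_k+\cA(V,\var)-\la\cB(V,1;\var)\qquad\text{for any }\var\in\cH\text{ with }\var(0)=1 .
\]
This function is holomorphic in $(z,G)$ and real for real arguments. We have eliminated only invertible parts of the problem. So the zeros of $F_M$ are the eigenvalues, with their algebraic multiplicities, and every eigenfunction has $\zeta\ne0$.

By \eqref{B3}, $V$ converges as $M\to\infty$ to the solution of \eqref{os} with $w_1=z$ and $(Zw)_2=G$. Also
\[
F_M(z)\to\gamma_k+(Zw)_1-\frac{Gw_2}{z+2}=F_\infty(z).
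\]
The convergence is uniform for bounded $z$ and $0<k\le k_1$, and $F_M-F_\infty$ does not depend on $\gamma,\sigma$. By Cauchy's estimates, the derivatives in $z$ and $G$ also converge when $\re z\ge0$ and $|G|\le G_1$.

Put $f_M=F_M(0)-\gamma_k$. Then $f_M(k,0)=0$, \eqref{flim} holds, and $\partial_G^2f_M<0$ for large $M$. Since $F_M(0)$ is real, Lemma \ref{lexch} gives
\begin{equation}\label{noH}
\im F_M(i\nu)\ge\tfrac12\kappa_0\nu\qquad(0\le\nu\le2C_1G_1).
\end{equation}
Thus the only possible eigenvalue on the imaginary axis is $0$, and $F_M'(0)>0$.

In case (i), concavity gives $F_M(0)>0$ for all smaller values of $G$. As $G$ decreases to $0$, the zeros in the right half-plane stay bounded and cannot cross the imaginary axis. By \eqref{apri} there are none at $G=0$, and (i) follows from the argument principle.

In case (ii), we apply (i) to smaller values of $G$ and use Hurwitz's theorem to exclude $\re z>0$. The zero at $z=0$ is simple by \eqref{noH}. Its speed is $-\partial_Gf_M/F_M'(0)$, which is positive by concavity.

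For (iii), let $\var_k\in\cH$ satisfy $\var_k(0)=1$ and $\cD(V,\var_k)=0$ for all $V\in\cH_0$. Put $\beta=\gamma_k+\la m_*(0)$. Then
\[
T(0,k)n=T^{\rm lid}n+\frac\la\beta\Big(\int n\var_k\Big)n^\Gamma,
\]
where $T^{\rm lid}$ is the operator of the flat lid problem and $n^\Gamma$ is the density produced by $(V,\zeta)=(0,1)$. By \eqref{lid} and homotopy to $\la=0$, the operator $I-T^{\rm lid}$ has index $1$. Hence $\iota(k)$ is the sign of
\[
\beta-\la\int\var_k(I-T^{\rm lid})^{-1}n^\Gamma=F_M(0).
\]
This proves (iii).\hfill$\Box$

\section{Steady solutions of the nonlinear problem}
We seek steady solutions with $\rho,g,\vec v\in W_6^2$, $q\in W^1_6$ and $\eta\in W_6^{17/6}$. The bottom conditions and the constraints $\na\cdot\vec v=0$, $v_3|_\Gamma=0$ and $\int\eta\,dx=0$ are built into the space.

To impose the mass, we add the constant $\int_{\Om_t}m-M|\Gamma|$ to the left-hand side of the first equation of \eqref{flat}. Multiplying that equation by $m$ and integrating over the fluid shows that this constant vanishes for every solution.

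The steady problem is now a smooth equation
\begin{equation}\label{steady}
LU+\la(0,0,m_*\rho\vec e_3)+N(U)=0,\qquad N(U)=O(\|U\|^2),
\end{equation}
where $U$ includes $q$. The operator $L$ is an isomorphism. Indeed, the Stokes problem with slip condition determines $\vec v$, and $q$ up to a constant. The normal stress condition determines that constant and $\eta$. The remaining elliptic system for $(\mu,g)$ has index zero. Its kernel is trivial, because it forces $\mu$ to be constant, $m_*\rho=\mu n_1$ and $\int m_*\rho=0$.

\begin{prop}\label{ppat}
If $\iota(k)=-1$ for some $k>0$, then convection occurs.
\end{prop}
\begin{proof}
By Proposition \ref{pindex}, there is an open interval of wave numbers with a positive eigenvalue. It contains a multiple of $2\pi/L_1$ whenever $L_1$ is large. Proposition \ref{pnon} gives (C1).

For (C2), fix one of the three symmetry classes. Rolls are taken symmetric in $x_1$ and with $u_2=0$. Normalize the dual lattice so that its shortest nonzero vectors have length $1$. These form one orbit of the point group, and all other nonzero vectors have length at least $\sqrt2$. Multiply the dual lattice by a parameter $k$. After rescaling $x$ and the horizontal velocity, \eqref{steady} takes the form
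\[
U-\mathbf T(k)U+\mathbf N(U,k)=0
\]
in a fixed space of symmetric functions. Here $\mathbf T(k)$ is compact, and $\mathbf N=O(\|U\|^2)$ is smooth. Counted with multiplicity, the nonzero eigenvalues of $\mathbf T(k)$ are those of the operators $T(0,k|\xi|)$, with one $\xi\ne0$ from each orbit. The mode $\xi=0$ contributes none, because its buoyancy force is a gradient. Thus $I-\mathbf T(k)$ has index $\prod\iota(k|\xi|)$.

Let $k^*=\sup\{k:\iota(k)=-1\}$, which is finite. Choose $k'\in(k^*/\sqrt2,k^*)$ such that $\iota(k')=-1$ and all the indices $\iota(k'|\xi|)$ are defined. This excludes only countably many values. The product is $-1$ at $k'$, and it is $+1$ at a large value $k''$.

For small $U$ and $k\in[k',k'']$, the substitution $W=U+\mathbf N(U,k)$ is invertible. The equation becomes $W=\mathbf T(k)U(W,k)$, whose right-hand side is compact. Its degree on any small ball is different at $k'$ and at $k''$. Hence every small sphere contains a solution for some $k\in(k',k'')$.

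Suppose that such a solution had $\vec u\equiv\mathbf0$. Then $\na p=-\la m\vec e_3$ gives $\na_0m=0$, and the cell equation makes $\log m-\Psi(c)$ constant. So $\na_0c=0$. Since $c=\hat c$ and $\partial_3c>0$ on the surface, $\eta$ is constant. By Lemma \ref{lrest} the solution is the rest state, which is a contradiction.
\end{proof}

For Theorem \ref{t3} we also need the direction of bifurcation. Consider a translation invariant system $\cF(U,\la)=0$ for symmetric $2\pi$-periodic states, with $\cF(0,\la)=0$. Let $L_j(\la)$ be its linearization on the $j$th Fourier mode, assumed to be Fredholm of index zero. We call a parameter value \emph{supercritical} if the following hold there.
\begin{itemize}
\item $L_0$ and $L_2$ are invertible.
\item The kernel and cokernel of $L_1$ are spanned by $U_1$ and $\ell$, and $\ell(\partial_\la L_1U_1)\ne0$.
\item With $U_2=-\frac12(L_0\oplus L_2)^{-1}D^2\cF(U_1,U_1)$,
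\[
\la_2:=-\frac{\ell\big(D^2\cF(U_1,U_2)+\frac16D^3\cF(U_1,U_1,U_1)\big)}{\ell(\partial_\la L_1U_1)}>0 .
\]
\end{itemize}
Along a smooth branch $U=\va U_1+O(\va^2)$, the parameter then increases by $\la_2\va^2+O(\va^3)$.

The definition involves only finitely many Taylor coefficients, restricted to the modes $0,1,2$. It therefore persists, at a nearby parameter value, under small perturbations of these coefficients. It is also preserved by invertible changes of unknowns and by the elimination of uniquely solvable equations.

\begin{prop}\label{psuper}
Let $\alpha=1$, and let $\Sigma,M,k,\sigma$ be chosen as in Theorem \ref{t3}. The steady problem for symmetric rolls of period $2\pi/k$ has a supercritical value of $\la$. As $k\to0$ and then $M\to\infty$, the corresponding value of $G=\la M$ tends to
\[
G_\Sigma=6b^{-2}+\sqrt{36b^{-4}+8(\gamma+\Sigma)/b}\,.
\]
\end{prop}
\begin{proof}
Let $X=kx_1$ and $h=b+\eta$, and let $Mn(X)$ be the mass of a vertical column. The Appendix shows that the relevant Taylor coefficients converge, as $k\to0$ and then $M\to\infty$, to those of
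\begin{equation}\label{thin}
(\gamma h-\Sigma h_{XX}+Gn)_X+\frac{3Gnh_X}{2h}=0,\qquad 8n_X+Gn^2hh_X=0 .
\end{equation}
Here $n$ and $h$ are even and have means $1$ and $b$. The first mode of \eqref{thin} is critical at $G=G_\Sigma$. It suffices to show that this value is supercritical for large $\Sigma$.

Put $G=\beta\sqrt\Sigma$ and $h=b+\tilde h/\sqrt\Sigma$, and divide the first equation by $\sqrt\Sigma$. The system is then smooth in $\Sigma^{-1/2}$. At $\Sigma=\infty$ it is equivalent to
\[
\tilde h_{XX}=\beta(n-1),\qquad(1/n)_X=b\beta\tilde h_X/8.
\]
With $1/n=1+w$ and $\kappa=b\beta^2/8$, this becomes
\[
w_{XX}+\kappa\frac w{1+w}=0 .
\]
At $\kappa=1$ the modes $0$ and $2$ are invertible, and the first mode is simple and transversal. The expansion is
\[
w=\va\cos X+\va^2\big(\tfrac12-\tfrac16\cos2X\big)+\dots,\qquad \kappa=1+\kappa_2\va^2+\dots .
\]
The coefficient of $\va^3\cos X$ gives $\kappa_2-\frac56+\frac34=0$. Hence $\kappa_2=\frac1{12}>0$.
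\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}
\textbf{\emph{Proof of Theorem \ref{t1}.}}
For $\la=0$, Lemmas \ref{lfluid} and \ref{lchem} exclude eigenvalues with $\re s\ge0$. So $DS(0)$ has spectral radius less than $1$. This remains true for small $\la$, and Proposition \ref{pnon} gives (i).

If $\la>\la_0$, then $\iota(k)=-1$ for small $k$ by Proposition \ref{pindex}. Proposition \ref{ppat} gives (ii).\hfill$\Box$

\medskip\noindent
\textbf{\emph{Proof of Theorem \ref{t2}.}}
Part (ii) follows from \eqref{apri} and Proposition \ref{pnon}. The eigenvalue problem for the flat lid is \eqref{red} with $\zeta=0$ and $V,\var\in\cH_0$. So (iii) follows from \eqref{lid}.

For (i), take $G_1=G_*(0)+1$ in Proposition \ref{pdense}. Since $G_*(k)\to\infty$ as $k\to\infty$, we may choose $k_1$ so that its minimum is attained in $[0,k_1)$. Note that $\gamma_k+f(k,G)$ has the sign of $G_*(k)-G$. Define
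\[
M\la_c=\inf\{G\in[0,G_1]:\ \gamma_k+f_M(k,G)\le0\text{ for some }k\in(0,k_1]\}.
\]
By \eqref{flim}, this set is nonempty for large $M$, and $M\la_c\to G_c$.

If $\la<\la_c$, all eigenvalues at all wave numbers have negative real part. The rest state is then stable for every $\Lambda$.

If $\la_c<\la\le G_1/M$, concavity gives $\gamma_k+f_M(k,\la M)<0$ for some $k$. Hence $\iota(k)=-1$, and convection occurs.

Finally, for $\la=G_1/M$ and large $M$, \eqref{flim} gives $\iota(k)=-1$ for all small $k$. By Proposition \ref{pindex}(iii), $\la_0\le G_1/M$. So Theorem \ref{t1} covers all $\la>G_1/M$.\hfill$\Box$

\medskip\noindent
\textbf{\emph{Proof of Theorem \ref{t3}.}}
Apply Proposition \ref{pdense} with $G_1=G_\Sigma+1$ and $\gamma_0=\min(\gamma,1)$. Its constants do not depend on $\sigma\ge1$. For large $M$ and small $k$, the function $\gamma+\Sigma+f_M(k,G)$ has exactly one zero $G=M\la_\sharp$ in $[0,G_1]$. Thus $\la_\sharp$ is the supercritical value of Proposition \ref{psuper}.

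All nonzero wave vectors other than $(\pm k,0)$ have length $k'\ge2k$. The function $f$ is Lipschitz in $k^2$. So, for $k'\le k_1$,
\[
\gamma_{k'}+f_M(k',G)-\gamma_k-f_M(k,G)\ge(\sigma-C)(k'^2-k^2)-2\sup|f_M-f|>0,
\]
since the first term on the right is at least $\Sigma$ when $k$ is small. This proves stability for $\la<\la_\sharp$. It also shows that, at $\la_\sharp$ and in the symmetric class, the only eigenvalue with $\re s\ge0$ is a simple zero that crosses with positive speed.

The Crandall-Rabinowitz theorem \cite{CR}, applied to \eqref{steady} in the class of symmetric rolls, gives a smooth branch of steady solutions. The argument works in Sobolev spaces of any order, so the branch can also be expanded in the coordinates of the Appendix. By Proposition \ref{psuper},
\[
\la(\va)=\la_\sharp+\la_2\va^2+O(\va^3),\qquad\la_2>0.
\]
On this branch $\eta\not\equiv0$, because $\zeta\ne0$. Also $\vec u\not\equiv\mathbf0$, as in the proof of Proposition \ref{ppat}.

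We now use the center manifold and stable foliation theorems for maps \cite{Iooss,CHT}. They apply to a smooth family of maps whose derivative at a fixed point has a simple eigenvalue $1$, with the rest of the spectrum strictly inside the unit disc. They provide a locally invariant curve, of any prescribed finite smoothness, that contains all nearby fixed points. They also provide a foliation of a neighborhood by Lipschitz hypersurfaces. As long as it remains in this neighborhood, the orbit of any point approaches exponentially the orbit of the point where its leaf meets the curve.

Apply these theorems to the time-one map $S$. On the invariant curve it reads
\[
\va\mapsto\va+\va R(\va,\la),\qquad R(0,\la_\sharp)=0,\quad\partial_\la R(0,\la_\sharp)>0.
\]
Parametrize the steady branch by this coordinate. It is the zero set of $R$, so $R$ is a positive multiple of $\la-\la(\va)$. For $\la$ slightly above $\la_\sharp$, a small interval is therefore mapped into itself and contains exactly three fixed points. The two nonzero ones are hyperbolic and attract all points other than $0$.

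The foliation now gives (i) and (ii) at integer times, and the exceptional hypersurface is the leaf through $0$. Smooth dependence on the data over unit time intervals extends the convergence to all times.\hfill$\Box$

\section{Appendix}
We justify the two limits that lead to \eqref{thin}.

\medskip\noindent
\emph{The limit $k\to0$.}
For a symmetric roll, write $u_1=k\psi_y$ and $u_3=-k^2\psi_X$. The stream function $\psi$ is odd in $X$ and vanishes on both boundaries. Let $\hat\mu=\log m-\chi_0\log c$. The steady equations are
\begin{equation}\label{lub}
\begin{aligned}
&(m\hat\mu_y)_y=k^2R_1,&&c_{yy}-mc=k^2R_2,\\
&\psi_{yyy}-p_X=k^2R_3,&&p_y+\la m=k^2R_4.
\end{aligned}
\end{equation}
On the bottom, $\hat\mu_y=c_y=\psi=\psi_y=0$. On the surface,
\[
c=\hat c,\qquad\psi=0,\qquad\psi_{yy}=k^2R_5,\qquad p-\gamma(h-b)+\Sigma h_{XX}=k^2R_6 .
\]
The $R_j$ collect the advection, horizontal diffusion and slope terms, and the viscous terms in $u_3$. They are smooth in $k^2$ and in the unknowns. They contain at most two $y$-derivatives of $\psi$, at most one of $m$ and $c$, and no pressure.

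Integrating the cell equation over a column shows that the cell flux through the surface is a multiple of the $X$-derivative of the horizontal flux. The horizontal flux is odd in $X$. So, for $k>0$, the no-flux condition on the surface is equivalent to
\begin{equation}\label{flux}
\int_{-b}^{\eta}m(\psi_y-\hat\mu_X)\,dy=0 .
\end{equation}
We use \eqref{flux} in its place. We also prescribe the volume and the total mass, and pass to the coordinate $r=(y+b)/h\in[0,1]$.

On each Fourier mode, the linearization is now a boundary value problem of index zero for ordinary differential equations in $r$, whose orders do not depend on $k$. All Taylor coefficients on the modes $0,1,2$ are continuous in operator norm down to $k=0$.

At $k=0$, $\hat\mu$ is independent of $y$. By Lemma \ref{lrest}, each column is the rest state of depth $h(X)$ and mass $Mn(X)$, and $\hat\mu$ is a smooth function of $(n,h)$. Let $MK(r;n,h)$ be the mass below the level $r$, and put
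\[
\Pi=\gamma(h-b)-\Sigma h_{XX}+Gn.
\]
Then $p=\Pi-GK$. For $\mathsf u=\psi_y$, the third equation of \eqref{lub} gives
\[
\mathsf u_{rr}=h^2\big(\Pi_X-G\partial_XK+Grh^{-1}h_XK_r\big),\qquad \mathsf u(0)=\mathsf u_r(1)=0,
\]
where $\partial_X$ is now taken at fixed $r$. Since $K(1)=n$,
\begin{equation}\label{ur}
\mathsf u_r=h^2\Pi_X(r-1)-Gnhh_X+Ghh_X\Big(rK+\int_r^1K\Big)+Gh^2\int_r^1\partial_XK .
\end{equation}
The two remaining conditions, $\psi=0$ on the surface and \eqref{flux}, form a closed system for $(n,h)$:
\begin{equation}\label{closed}
\int_0^1(1-r)\mathsf u_r\,dr=0,\qquad\int_0^1(n-K)\mathsf u_r\,dr=n\hat\mu_X .
\end{equation}

\medskip\noindent
\emph{The limit $M\to\infty$.}
We claim that, for $(n,h)$ near $(1,b)$,
\begin{equation}\label{claim}
K\to0\ \text{ in }L^2(0,1),\qquad\hat\mu-2\log(Mn)\to\text{const},
\end{equation}
together with all derivatives in $(n,h)$. Granting this, \eqref{ur} and \eqref{closed} converge, with all Taylor coefficients, to
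\[
\tfrac13h^2\Pi_X+\tfrac12Gnhh_X=0,\qquad-n\big(\tfrac12h^2\Pi_X+Gnhh_X\big)=2n_X .
\]
This system is equivalent to \eqref{thin}.

To prove \eqref{claim}, let $(\mathsf A,\mathsf P,\mathsf Q)(\xi)$ solve
\[
\mathsf A'=\mathsf P-\mathsf A^2,\quad\mathsf P'=\chi_0\mathsf A\mathsf P,\quad\mathsf Q'=\mathsf P,\qquad(\mathsf A,\mathsf P,\mathsf Q)(0)=(0,1,0).
\]
As in Section 4, $\mathsf A'\ge\chi_0\mathsf A^2/2$, so all three components blow up at a finite point $\xi_*$. By scaling,
\[
K=n\frac{\mathsf Q(r\xi_1)}{\mathsf Q(\xi_1)},\qquad
\hat\mu=2\log(Mn)+\log\frac{\mathsf P(\xi_1)}{\mathsf Q(\xi_1)^2}-\chi_0\log\hat c,
\]
where $\xi_1\mathsf Q(\xi_1)=Mnh$.

Put $Y_1=\mathsf A/\mathsf Q$ and $Y_2=\mathsf P/\mathsf Q^2$. By \eqref{first} and l'H\^opital's rule,
\[
Y_1\to\frac{\chi_0}{2+\chi_0},\qquad Y_2\to\frac{\chi_0^2}{2(2+\chi_0)}\qquad\text{as }\xi\to\xi_*.
\]
With a dot denoting differentiation with respect to $\log\mathsf Q$,
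\[
\dot Y_1=1-Y_1-Y_1^2/Y_2,\qquad\dot Y_2=\chi_0Y_1-2Y_2,\qquad\dot\xi=(\mathsf QY_2)^{-1}.
\]
The limit of $(Y_1,Y_2)$ is an equilibrium of this autonomous system. Hence all dotted derivatives of $Y_2$ tend to zero, and those of $\xi$ are $O(1/\mathsf Q)$.

Now $\log\mathsf Q(\xi_1)=\log(Mnh)-\log\xi_1$. So the derivatives of $\log\mathsf Q(\xi_1)$ in $(n,h)$ are bounded, and those of $\xi_1$ are $O(1/M)$. This proves the second part of \eqref{claim}.

The differential equations also give $|\mathsf Q^{(j)}|\le C_j(1+\mathsf Q)^{j+1}$. Therefore $K$ and each of its derivatives in $(n,h)$ are bounded by $C(1+\mathsf Q(r\xi_1))/M$. This quantity is bounded, and it tends to zero for every $r<1$. Dominated convergence gives the first part of \eqref{claim}.\hfill$\Box$

\end{document}
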